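\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\psd}{\mathrm{psd}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vote}{\mathrm{vote}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Pseudo-Deterministic Proofs for Search-BPP in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-deterministic algorithm or proof system for a search problem returns one canonical solution on almost every execution. Goldwasser, Grossman and Holden asked whether every problem in search-$\BPP$ has such a proof system, or such an algorithm, that runs in polynomial time. The unconditional algorithms and proof systems known for the whole class take super-polynomial time. The polynomial-time construction of Chen, Lu, Oliveira, Ren and Santhanam applies to unary problems whose solutions can be checked deterministically.

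We prove the following, unconditionally. ``Most inputs'' means all but an $n^{-c}$ fraction, for any desired constant $c$.
\begin{itemize}
\item For every problem in search-$\BPP$ and every polynomial-time computable input distribution, there is a polynomial-time pseudo-deterministic $\MA$ protocol which is sound on all inputs and succeeds on most inputs of infinitely many lengths.
\item If solutions can be checked deterministically, no prover is needed.
\item With $n^\varepsilon$ bits of advice, every problem in search-$\BPP$ has a polynomial-time pseudo-deterministic $\MA$ protocol which succeeds on \emph{all} inputs of infinitely many lengths.
\item On uniformly random inputs, every problem in search-$\BPP$ has a polynomial-time pseudo-deterministic \emph{algorithm} which succeeds on most inputs at almost all scales. In particular, for a constant $K$ and every large $n$, it does so at length $n$ or at length $n^K$.
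\end{itemize}
\end{abstract}

\section{Introduction}

Gat and Goldwasser \cite{GG11} call a randomized search algorithm \emph{pseudo-deterministic} if, on each input, it returns one fixed solution with high probability. Goldwasser, Grossman and Holden \cite{GGH} extended the notion to proof systems. There, an untrusted prover helps the verifier to find the canonical solution, but cannot lead it to any other.

The central question of the area is whether every problem in search-$\BPP$ has a polynomial-time pseudo-deterministic algorithm. As a step towards it, \cite{GGH} ask whether search-$\BPP\subseteq\psd\AM$, and they give $\MA$ protocols which take subexponential time and work for infinitely many input lengths. Building on Oliveira and Santhanam \cite{OS}, Holden \cite{Hol17} gave algorithms which take roughly half-exponential time and work on most inputs of infinitely many lengths.

Polynomial time was reached for an important special case by Chen, Lu, Oliveira, Ren and Santhanam \cite{CLORS}. For every dense set in $\mathrm{P}$, such as the primes, they construct a canonical $n$-bit member for infinitely many $n$. Their theorem has two restrictions: there is a single instance of each length, and solutions are checked deterministically. In this work we obtain polynomial time without either restriction.

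\subsection{Our Contribution}

The argument of \cite{CLORS} turns a slow computation of the canonical solution at one length into a pseudorandom generator for a larger length. If the generator fails, the slow computation can be sped up. If it works, it gives a relatively faster computation at the larger length, and the argument repeats.

Both restrictions matter here. With $2^n$ instances of length $n$, the slow computation cannot solve them all. With a randomized check, the generator must also supply the checker's coins, and it may mislead the checker on just the one candidate solution that gets selected. This failure cannot be found by sampling, so it gives no speed-up.

\medskip\noindent{\bf Heavy and light inputs:}
We divide the inputs according to their probability. There are few \emph{heavy} inputs, so the slow computation can solve all of them. A \emph{light} input has enough entropy to supply a seed for the generator, so it needs no search at all. For the two cases to meet, the generator must have an optimal seed length, up to a constant factor, and must stay secure when its seed is revealed. Randomized checks are handled by the prover, who points out the failures that sampling would miss.

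\medskip\noindent{\bf Our Results}
\begin{itemize}
\item Every problem in search-$\BPP$ has a polynomial-time pseudo-deterministic $\MA$ protocol for most inputs of infinitely many lengths, under any polynomial-time computable distribution (Theorem \ref{main}). The prover's message depends only on the input length. In particular, a prover extends \cite{CLORS} from dense sets in $\mathrm{P}$ to dense sets in $\BPP$.
\item For problems with a deterministic checker, the same holds with no prover (Theorem \ref{lasvegas}). The case of a distribution concentrated on $1^n$ gives the infinitely-often construction of \cite{CLORS}.
\item The subexponential-time verifier of \cite{GGH} can be replaced by a polynomial-time verifier with $n^\varepsilon$ bits of advice, still on all inputs of infinitely many lengths (Theorem \ref{advice}).
\item If the distribution has min-entropy $n^\varepsilon$, then no problem in search-$\BPP$ needs a prover, and ``infinitely many lengths'' improves to all but an arbitrarily small fraction of the lengths on the $\log\log n$ scale (Theorem \ref{scales}).
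\end{itemize}
We do not prove the inclusion search-$\BPP\subseteq\psd\AM$ itself, which asks for all inputs, all lengths and no advice. Also, polynomial-time computable distributions form a smaller class than the samplable distributions treated in \cite{Hol17}.

\subsection{Other Related Work}

Lu, Oliveira and Santhanam \cite{LOS} construct a generator with seed length $n^\varepsilon$ which is computable pseudo-deterministically in polynomial time with one bit of advice, and is secure infinitely often. This is the closest precursor of Theorem \ref{scales}. Taking randomness from the input is an idea of Goldreich and Wigderson \cite{GW}. Kinne, van Melkebeek and Shaltiel \cite{KMS} use generators with a revealed seed for that purpose.

Provers have appeared in the iteration of \cite{CLORS} before. Chen, Li and Liang \cite{CLL} give pseudo-deterministic $\AM$ constructions for dense co$\AM$ properties, in quasi-polynomial time with short advice. Applied to hard truth tables, this gives a result incomparable with Theorem \ref{advice}, with shorter advice but a slower, two-message protocol. Ren and Williams \cite{RW} solve range avoidance infinitely often in polynomial time with a promise-$\MA$ oracle and one bit of advice. Their algorithm is not a proof system, since the negative answers of the oracle come without proofs.

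Section \ref{sec:gen} is assembled from known ideas. Learning a sequence of polynomials one at a time comes from \cite{IW,TV}, and for general computations from Chen and Tell \cite{CT}. The generator and its interleaved curves are due to Shaltiel and Umans \cite{SU}. Making its reconstruction uniform, with a second generator that takes care of discrete logarithms, is from \cite{CLORS}; see also \cite{DPTW}. We give a full proof because we need two-sided error and a revealed seed, whereas \cite{CLORS} state a hitting set generator.

\section{Definitions}

In this section, we fix the model. Logarithms are in base 2, $n$ denotes the input length, and inequalities are asserted for sufficiently large parameters.

\begin{definition}[Search-$\BPP$]
A \emph{search problem} is a relation $R$ together with a set $S$ of \emph{legal} inputs. We call $y$ a \emph{solution} for $x$ if $(x,y)\in R$. The problem is in \emph{search-}$\BPP$ if there are probabilistic polynomial-time algorithms $A$ (the solver) and $B$ (the checker) such that:
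\begin{enumerate}
\item For $x\in S$, $B(x,A(x))$ accepts with probability at least $1-2^{-n}$.
\item For $(x,y)\notin R$, $B(x,y)$ accepts with probability at most $2^{-n}$.
\end{enumerate}
We call $y$ \emph{certified} for $x$ if $B(x,y)$ accepts with probability at least $1/3$. A certified string is a solution.
\end{definition}

The usual definition with constant errors \cite{Gol11} reduces to this one by repetition, and a deterministic checker stays deterministic. The checker may behave arbitrarily on solutions that $A$ rarely produces.

\begin{definition}[Pseudo-determinism on an input]
An algorithm \emph{succeeds} on $x$ if it outputs some fixed solution for $x$ with probability at least $2/3$.

An $\MA$ verifier $V$ is \emph{sound} on $x$ if there is a value $s(x)$, either a solution or $\bot$, such that $\Pr[V(x,\pi)\in\{s(x),\bot\}]\ge 2/3$ for every message $\pi$. It \emph{succeeds} on $x$ if, in addition, $s(x)$ is a solution and $\Pr[V(x,\pi)=s(x)]\ge 2/3$ for some $\pi$.
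\end{definition}

The class $\psd\MA$ of \cite{GGH} requires soundness on all inputs and success on all inputs that have a solution.

\begin{definition}[Computable distribution \cite{Lev,BT}]
Let $\mu_n$ be a distribution on $\bits^n$ for each $n$. We call $\mu=(\mu_n)$ \emph{polynomial-time computable} if $F(x)=\mu_n(\{x':x'<x\})$, with the lexicographic order, is a binary fraction computable in polynomial time.

Given a constant $c$, a length $n$ is \emph{good} for an algorithm or verifier if
\[\Pr_{x\sim\mu_n}[x\in S\text{ and it does not succeed on }x]\le n^{-c}.\]
\end{definition}

The intervals $[F(x),F(x)+\mu_n(x))$ partition $[0,1)$. Let $x_n(\omega)$ be the input whose interval contains $\omega$. It is computable from polynomially many bits of $\omega$ by binary search, and has distribution $\mu_n$ when $\omega$ is uniform. Let $z_d(x)$ be the first $d$ bits of $F(x)$.

\begin{lemma}\label{seed}
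For uniform $\omega$ and $x=x_n(\omega)$, the probability that $\mu_n(x)\le 2^{-k}$ and $z_d(x)$ differs from the first $d$ bits of $\omega$ is at most $2^{d-k}$.
\end{lemma}
\begin{proof}
In this event, a multiple of $2^{-d}$ lies in $(F(x),\omega]$. So $\omega$ exceeds one of the $2^d$ such multiples by less than $2^{-k}$.
\end{proof}

\section{Generators from slow computations}\label{sec:gen}

In this section, we turn a computation into a list of generators, so that breaking all of them makes the computation fast. We begin with a model of computation that is closed under this transformation.

\begin{definition}[Program]
A \emph{program} of \emph{width} $w$ is a list of Boolean circuits, each with $w$ inputs and one output. Besides constants and NAND gates, a circuit may use \emph{call gates}, which have $w$ inputs and compute the function of an earlier circuit in the list. The \emph{size} $|\Pi|\ge w$ of a program $\Pi$ is the length of its description. To \emph{evaluate} $\Pi$ is to compute any of its circuits on any given input.
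\end{definition}

A function with several output bits is given by one circuit for each bit, and unused inputs are ignored. By tabulating its circuits in order, we can evaluate a program in time $2^{O(w)}\poly(|\Pi|)$.

\begin{lemma}\label{closure}
Suppose a program $\Pi$ of width $w\ge|u|+|y|$ computes a $b$-bit integer $f(u,y)$. By adding $\poly(w,b,\log|\Pi|)$ to its size, and nothing to its width, we can make it compute $\sum_y f(u,y)$ and the first $y$ with $f(u,y)\neq0$ (the zero string if there is none).
\end{lemma}
\begin{proof}
Eliminate the bits of $y$ one at a time, starting from the last. The answer for a given prefix of $y$ is obtained from the answers for its two extensions.
\end{proof}

\begin{definition}[Test]
A \emph{test} is a probabilistic circuit $T(z,\rho)$. It \emph{breaks} $G:\bits^d\to\bits^M$ if, for uniform $z$ and $\rho$,
\[\big|\Pr[T(z,G(z))=1]-\Pr[T(z,\rho)=1]\big|\ge 1/M.\]
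\end{definition}

Note that the test sees the seed $z$.

\begin{theorem}\label{gen}
There is a constant $a$ with the following property. With every program $\Pi$ of width $w$ and size $s$, and every $M\ge\max(s,a)$, we can associate generators $G_1,\dots,G_t:\bits^d\to\bits^M$, where $d\le100(w+\log M)$ and $t\le(s\log M)^a$, such that:
\begin{enumerate}
\item A program of width $d$ and size at most $M^a$ computing $G_1,\dots,G_t$ can be constructed in time $\poly(M)$.
\item There is a probabilistic polynomial-time \emph{learner} which, given $\Pi$, $1^M$ and any list of tests, outputs either $\bot$ or ordinary circuits. Except with probability $2^{-M}$, both of the following hold: any circuits it outputs evaluate $\Pi$ correctly on all inputs; and if every $G_b$ is broken by some test in the list, it does not output $\bot$.
\end{enumerate}
\end{theorem}

We use four published results.
\begin{itemize}
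\item \cite{Sho90,Sho92} In deterministic time $\poly(\lambda)$, one can construct the field with $2^\lambda$ elements and a list of nonzero elements that includes a generator of its multiplicative group.
\item \cite{Sud,STV} Given $N$ distinct pairs in $\F_q^2$ and $u>\sqrt{2kN}$, at most $2N/u$ polynomials of degree at most $k$ pass through $u$ or more of the pairs, and they can be found in time $\poly(N,q)$.
\item \cite{GL} If a function of $\eta\in\bits^\lambda$ agrees with the inner product $\ip{\eta}{y}$ modulo 2 with probability at least $1/2+\gamma$, then with oracle access to it one can, in time $\poly(\lambda,1/\gamma)$, output a list that contains $y$ with probability at least $1/2$.
\item \cite{BR} If $r\ge4$ is even and $X$ is a sum of $q$ variables in $[0,1]$ that are $r$-wise independent, then $X$ deviates from its mean by $u$ or more with probability at most $2(qr/u^2)^{r/2}$.
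\end{itemize}

\paragraph{Parameters.}
Let $h$ be the power of two with $M\le h<2M$. Let $q=h^{20}$ and $\F=\F_q$, and let $H$ be the subfield of size $h$. Put $m=\lceil w/\log h\rceil$. Pad the width of $\Pi$ to $w'=m\log h<2M$ with dummy inputs, which call gates set to 0, and identify $\bits^{w'}$ with $H^m$.

Let $\E$ be the extension of $\F$ of degree $2m$, and let $\lambda=\log|\E|=40w'$. We identify $\E$ with $\F^{2m}$ and with $\bits^\lambda$, and $\F$ with $\bits^{\log q}$, by fixing bases. Let $\Gamma\subseteq\E^*$ be a list of size $\poly(\lambda)$ containing a generator of $\E^*$. Finally, let $\Delta=M^4$ and $\gamma=1/(8M^2)$.

The first lemma is the standard arithmetization with degree reduction \cite{She,TV,CT}.

\begin{lemma}\label{ladder}
There are polynomials $P_1,\dots,P_L:\F^{2m}\to\F$ of total degree at most $\Delta$, with $L\le(s\log M)^{O(1)}$, such that each circuit of $\Pi$ computes the restriction of some $P_j$ to $H^m\times\{0\}^m$. For each $j$, a circuit computing $P_j$ with oracle gates for $P_1,\dots,P_{j-1}$ can be constructed in time $\poly(M)$.
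\end{lemma}
\begin{proof}
The value of a gate is a function $f:H^m\to\bits$ of the input of its circuit. Let $\hat f$ be its unique extension to $\F^m$ with individual degrees below $h$. We go through the gates in order, and for each we append at most $2m+1$ polynomials, ending with $\hat f$.

For an input or a constant, $\hat f$ depends on at most one coordinate and is found by interpolation. For a NAND gate with inputs $f_1,f_2$, append $1-\hat f_1(u)\hat f_2(u)$. For a call gate with inputs $f_1,\dots,f_{w'}$, calling a circuit with output $f_0$, append
\[\hat f_0(y)\prod_{i=1}^{w'}\big(1+\hat f_i(u)+b_i(y)\big),\]
where $b_i$ is the extension of the $i$th bit of $y\in H^m$. For $u,y\in H^m$, the product over $i$ is 1 if $y$ is the string fed to the gate, and 0 otherwise. Sum over $y_1\in H$, then $y_2\in H$, and so on, appending each partial sum.

For both types of gate we now have a polynomial $Q(u)$ that agrees with $f$ on $H^m$. For $i=1,\dots,m$, replace $Q$ by $\sum_{v\in H}\delta_v(u_i)Q(u_1,\dots,u_{i-1},v,u_{i+1},\dots,u_m)$ and append it, where the $\delta_v$ are the Lagrange polynomials of $H$. This preserves the values on $H^m$ and lowers the degree in $u_i$ below $h$, so the last polynomial is $\hat f$.

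All individual degrees are at most $(w'+1)h$, so the total degrees are at most $8M^3\le\Delta$. Each polynomial needs $\poly(M)$ calls to earlier ones.
\end{proof}

The next lemma is what protects the learner from badly chosen tests.

\begin{lemma}\label{check}
Given oracle access to $P=P_j$ and a list of candidate circuits, a probabilistic polynomial-time algorithm outputs $\bot$ or a circuit with no oracle gates, of size polynomial in $M$ and in the size of a candidate. Except with probability $2^{-2M}$, any circuit it outputs computes $P$, and it does output a circuit if some candidate computes $P$.
\end{lemma}
\begin{proof}
Compare each candidate with $P$ on polynomially many random points, and output $\bot$ if none passes. Except with probability $2^{-2M-1}$, every candidate that passes errs on at most a $1/(4\Delta+4)$ fraction of the points. Take one of them. Interpolating from $\Delta+1$ other points on a random line through $v$ gives $P(v)$ with probability at least $3/4$. Take the plurality over $O(\lambda+M)$ directions, chosen at random and hard-wired. By a union bound, the result is correct for all $v$ except with probability $2^{-2M-1}$.
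\end{proof}

\begin{lemma}\label{predict}
\begin{enumerate}
\item Suppose we can sample pairs $(z,G(z))$, and are given a list of tests, one of which breaks $G$. In polynomial time, except with probability $2^{-M}$, we can find an index $i$ and a deterministic circuit that guesses the $i$th bit of $G(z)$ from $z$ and the earlier bits with probability at least $1/2+2\gamma$. The circuit ignores any seed bits that $G$ does not use.
\item Suppose a deterministic circuit guesses $\ip{\eta}{P(v)}$ from $\eta\in\bits^{\log q}$ and some data depending only on $v$, with probability at least $1/2+2\xi$ over $\eta$ and $v$. From this data we can compute, in polynomial time, a list of at most $1/(4\xi^2)$ elements of $\F$ which contains $P(v)$ for at least a $2\xi$ fraction of the $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, count the unused seed bits among the coins of the test. By Yao's hybrid argument \cite{Yao}, the test or its complement gives a randomized predictor with advantage $1/M^2$ at a random index. If we fix the index and the coins at random, the advantage remains at least $1/(2M^2)$ with probability at least $1/M^2$. Make polynomially many such choices for every test and its complement, estimate each advantage to within $\gamma$, and keep the best.

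For the second part, list all $y\in\F$ for which the guess equals $\ip{\eta}{y}$ for at least a $1/2+\xi$ fraction of the $\eta$. Parseval's identity bounds the length of the list, and averaging gives the fraction $2\xi$.
\end{proof}

\paragraph{The generators.}
The seed is $(z,\eta)\in\E\times\bits^\lambda$, so $d=2\lambda\le100(w+\log M)$. For $g\in\Gamma$, let $\pi_g(0)=0$ and $\pi_g(y)=g^y$ for $y\ne0$, reading the exponent as an integer between 1 and $2^\lambda-1$. Let $\sigma_g(z)$ be the first preimage of $z$ under $\pi_g$, or 0 if there is none. Let $\eta'$ be the first $\log q$ bits of $\eta$. The list consists of
\begin{align*}
G^{g}(z,\eta)&=\big(\ip{\eta}{\sigma_g^{i}(z)}\big)_{i=1}^M&&(g\in\Gamma),\\
G^{g,j,e}(z,\eta)&=\big(\ip{\eta'}{P_j(g^{i2^e}z)}\big)_{i=1}^M&&(g\in\Gamma,\ 1\le j\le L,\ 0\le e<\lambda).
\end{align*}
The first kind is the Blum--Micali generator \cite{BM}, indexed by its final state. The second is the generator of \cite{SU}.

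\begin{lemma}\label{dlog}
Suppose $g$ generates $\E^*$ and one of the given tests breaks $G^g$. In polynomial time, with probability at least $1/2$, we can construct a circuit computing discrete logarithms to the base $g$.
\end{lemma}
\begin{proof}
Here $\pi_g$ is a permutation with inverse $\sigma_g$. We can sample from $G^g$ by choosing $\sigma_g^M(z)$ first, so Lemma \ref{predict} gives a predictor for some bit $i$. The element $v=\sigma_g^{i-1}(z)$ is uniform, and from $v$ and $\eta$ we can compute $z$ and the earlier bits by applying $\pi_g$. Hence, for a $2\gamma$ fraction of the $v$, we can guess $\ip{\eta}{\sigma_g(v)}$ with advantage $\gamma$. By \cite{GL}, we find the logarithm of a random $v\in\E^*$ with probability at least $\gamma-2^{-\lambda}\ge\gamma/2$, and we can check the answer. For a given $v$, apply this to $vg^k$ with $k$ random. Repeat $O(\lambda/\gamma)$ times and hard-wire the coins.
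\end{proof}

\begin{lemma}\label{walk}
Suppose $g$ generates $\E^*$, and each of $G^{g,j,0},\dots,G^{g,j,\lambda-1}$ is broken by one of the given tests. Given oracle access to $P=P_j$ and a circuit for discrete logarithms to the base $g$, we can construct in polynomial time, with probability at least $1/2$, a circuit for $P$ with no oracle gates.
\end{lemma}
\begin{proof}
Apply both parts of Lemma \ref{predict} for each $e$. We obtain a circuit $\Lambda_e$ which receives $v$ and the values $P(g^{-k2^e}v)$ for $1\le k<M$, and outputs a list of at most $16M^4$ elements. The list contains $P(v)$ for at least a $2\gamma$ fraction of the $v\in\E$.

\emph{Two curves.} Let $r=4\lambda$ and $D=(\lambda+1)r-1\le M^3$. Choose at random disjoint sets $T_0,\dots,T_\lambda\subseteq\F$ of size $r$. Let $C_1:\F\to\E$ be a random polynomial of degree at most $D$ with coefficients in $\E$. Let $C_2$ be the polynomial of degree at most $D$ with
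\[C_2(x)=g^{2^e}C_1(x)\quad(x\in T_e,\ e<\lambda),\qquad C_2(x)=C_1(x)\quad(x\in T_\lambda).\]
Given the sets, the values of $C_b$ on their union are uniform and independent, for each $b\in\{1,2\}$. So each $C_b$ by itself is uniformly distributed and independent of the sets. Define $p_{i,b}(x)=P(g^iC_b(x))$, with $i$ taken modulo $2^\lambda-1$. Multiplication by $g^i$ is $\F$-linear, so $p_{i,b}$ is a polynomial over $\F$ of degree at most $\Delta D\le M^7$. By construction,
\begin{equation}\label{refs}
p_{i,1}=p_{i-2^e,2}\text{ on }T_e\quad(e<\lambda),\qquad p_{i,2}=p_{i,1}\text{ on }T_\lambda.
\end{equation}

\emph{One step.} Step $(i,b,e)$ receives $p_{i-k2^e,b}$ for $1\le k<M$, and the values of $p_{i,b}$ on a reference set. The reference set is $T_e$ if $b=1$ and $T_\lambda$ if $b=2$. The step runs $\Lambda_e$ at $g^iC_b(x)$ for each $x\in\F$. It then finds all polynomials of degree at most $M^7$ whose value at $x$ is in the resulting list for at least $\gamma q$ points $x$. Since $\gamma q>\sqrt{2M^7\cdot16M^4q}$, this can be done efficiently, and there are at most $256M^6$ such polynomials. The step outputs one that has the given values on the reference set.

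Suppose the step receives correct inputs. The points $g^iC_b(x)$ are uniform and $r$-wise independent, so $p_{i,b}$ is missed with probability at most $2(r/(\gamma^2q))^{r/2}\le2\cdot2^{-r}$. The polynomials found depend only on $C_b$, and so are independent of the reference set. Hence a wrong one agrees with $p_{i,b}$ on that set with probability at most $256M^6(M^7/q)^r\le2^{-r}$. There are fewer than $2\lambda2^\lambda$ steps. So with probability at least $2/3$, every step is correct on correct inputs, and also $C_1(0)\ne0$.

\emph{The circuit.} Hard-wire the sets, the curves, $P(0)$, and $p_{i,b}$ for $0\le i<M$ and $b=1,2$. On input $v\ne0$, compute $0\le i^*<2^\lambda-1$ with $g^{i^*}C_1(0)=v$. At the start of stage $e=0,\dots,\lambda-1$, the circuit knows $p_{i,1}$ and $p_{i,2}$ for
\[i=(i^*\bmod 2^e)+k2^e,\qquad 0\le k<M.\]
It extends this to $0\le k<2M$ by performing steps $(i,1,e)$ and $(i,2,e)$ for successive $k$, taking the reference values from (\ref{refs}). It then keeps those $k$ whose parity is the coefficient of $2^e$ in $i^*$. This is the information needed for stage $e+1$. After the last stage it knows $p_{i^*,1}(0)=P(v)$.
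\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
There are $t=|\Gamma|(1+L\lambda)\le(s\log M)^{O(1)}$ generators. By Lemma \ref{ladder}, the $P_j$ are computed by a program of width $\lambda$. By Lemma \ref{closure}, each $\sigma_g$ is computed in width $2\lambda$. This gives the first part.

The learner treats $j=1,\dots,L$ in order. Its circuits for $P_1,\dots,P_{j-1}$ give it oracle access to $P_j$. For each $g\in\Gamma$, it runs the constructions of Lemmas \ref{dlog} and \ref{walk} independently $20M$ times, with fixed polynomial bounds on time and circuit size. It passes all the results to Lemma \ref{check}, and halts if the answer is $\bot$.

The circuit for $P_j$ does not contain the earlier circuits, so its size does not grow with $j$, and the total time is polynomial. Lemma \ref{check} gives correctness for arbitrary tests. If every generator is broken, then for a generator $g$ of $\E^*$ each run produces a circuit for $P_j$ with probability at least $1/4$. The total error is at most $2L\cdot2^{-2M}\le2^{-M}$.
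\end{proof}

\section{Pseudo-deterministic $\MA$ for search-$\BPP$ in polynomial time}\label{sec:main}

In this section, we prove our main theorem and its version without a prover.

\begin{theorem}\label{main}
Let $R$ be in search-$\BPP$, let $\mu$ be polynomial-time computable, and let $c\ge1$. There is a polynomial-time $\MA$ verifier for $R$ which is sound on all inputs, and for which infinitely many lengths are good. The honest prover's message depends only on the input length.
\end{theorem}

\begin{theorem}\label{lasvegas}
If, moreover, the checker of $R$ is deterministic, then there is a probabilistic polynomial-time algorithm for $R$ for which infinitely many lengths are good.
\end{theorem}

Fix an integer $\kappa\ge c+3$ such that, on inputs of length at most $2N$, the procedures $A$, $B$ (on outputs of $A$), $F$ and $x_n(\cdot)$ run in time $N^\kappa$. For the next two lemmas, let $N\le n<2N$ and $M=N^\kappa$, and let $G:\bits^d\to\bits^M$. We write $A(x;\rho)$ for the output of $A$ with coins $\rho\in\bits^M$, and likewise for $B$.

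Let $y_z=A(x;G(z))$. Define $\vote(x,G)$ to be $y_z$ for the first $z$ such that $B(x,y_z;G(z'))$ accepts for more than half of all $z'$. If there is no such $z$, take $z=0^d$.

\begin{lemma}\label{vote}
Let $x\in S$. Suppose $G$ is broken neither by the test $B(x,A(x;\rho))$, in which $B$ uses its own coins, nor by any test $B(x,y_z;\rho)$ with $z$ fixed. Then $\vote(x,G)$ is certified. In particular, this holds for the identity map $\id$ on $\bits^M$.
\end{lemma}
\begin{proof}
On average over $z$, the checker accepts $y_z$ with probability at least $1-2^{-n}-1/M\ge3/4$. So some $y_z$ receives at least a $3/4-1/M>1/2$ fraction of the votes. Any $y_z$ with more than half of the votes is accepted with probability at least $1/2-1/M\ge1/3$.
\end{proof}

We next define two tests $T_n(z,\rho)$ and $T'_n(z,\rho)$. The test $T_n$ chooses a uniform $\omega$ whose first $d$ bits are $z$, while $T'_n$ chooses a uniform $\omega$ independent of $z$. Both set $x=x_n(\omega)$. They accept if $B$ rejects $(x,A(x;\rho))$, and $M$ independent runs of $B(x,A(x))$ all accept. The second condition lets us ignore inputs on which $A$ fails even with true randomness.

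\begin{lemma}\label{tests}
Each of the two tests accepts a uniform pair $(z,\rho)$ with probability at most $1/M$. If it accepts $(z,G(z))$ with probability $\varphi$, then for $(x,z)$ distributed as in that test,
\[\Pr[x\in S\text{ and }A(x;G(z))\text{ is not certified}]\le2\varphi.\]
In particular, this probability is at most $4/M$ if the test does not break $G$.
\end{lemma}
\begin{proof}
Fix $x$, and let $p$ be the probability that $B(x,A(x))$ accepts. For uniform $\rho$, the test accepts with probability $(1-p)p^M\le1/M$. If $x\in S$ and $A(x;\rho)$ is not certified, it accepts with probability at least $\frac23(1-M2^{-n})\ge\frac12$.
\end{proof}

Fix a constant $\tau$ such that all the tests in these two lemmas have size at most $M^\tau$ whenever $d\le200M$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{lasvegas}]
Let $C$ be a large integer, chosen below. \emph{Level} $j$ consists of the lengths in $I_j=[N_j,2N_j)$, where $N_j=2^{C^j}$. Put $M_j=N_j^\kappa$. Starting from a large constant level, we divide the levels into consecutive \emph{blocks}: a block that starts at level $i$ ends at level $i+N_i$. The level of a length, and the start of its block, can be found in polynomial time. On lengths outside all blocks we output $\bot$. We will find a good length in every block.

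\medskip\noindent{\bf The canonical output.}
For each level $j$ we define a string $s(x)$ for every $x$ with $|x|\in I_j$, and a program $\Pi_j$.

At the first level of a block, let $s(x)=\vote(x,\id)$, and let $\Pi_j$ compute $s$ on all these inputs. By Lemma \ref{closure}, width $4M_j$ suffices.

At a later level, apply Theorem \ref{gen} to $\Pi_{j-1}$ and $M_j$, obtaining $G_1,\dots,G_t$ with seed length $d$. To the length $n\in I_j$ assign the generator $G^{(n)}=G_{1+(n\bmod t)}$. Let $k=d+\log M_j$. Call $x$ \emph{heavy} if $\mu_n(x)\ge2^{-k}$, and \emph{light} otherwise. Define
\[s(x)=\begin{cases}\vote(x,G^{(n)})&\text{if $x$ is heavy,}\\ A\big(x;G^{(n)}(z_d(x))\big)&\text{if $x$ is light.}\end{cases}\]
The program $\Pi_j$ computes $G_1,\dots,G_t$. For every $n\in I_j$, it also computes the function $u\mapsto\vote(x_n(u),G^{(n)})$ on $k$-bit binary fractions $u$. By Lemma \ref{closure}, width $k+2d$ suffices.

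The interval of a heavy input contains a $k$-bit fraction, which is easy to find. So, at every level, $s(x)$ can be computed in polynomial time by anyone who can evaluate $\Pi_j$.

\medskip\noindent{\bf Sizes and widths.}
Provided that $|\Pi_{j-1}|\le M_j$, the construction gives $|\Pi_j|\le N_j^{\kappa'}$ for a constant $\kappa'$ that does not depend on $C$. We choose $\kappa'$ so that this bound also holds at the first level of a block. Take $C\ge\max(600,2a\kappa')$. By induction, $|\Pi_{j-1}|\le N_j^{1/(2a)}\le M_j$, so all the programs are defined and can be constructed in time $\poly(N_j)$. It also follows that $t\le N_j$, so \emph{every generator is assigned to some length in $I_j$}.

Let $w_j$ be the width of $\Pi_j$. After the first level of a block, $w_j\le300w_{j-1}+301\log M_j$. Since $\log N_j=C\log N_{j-1}$,
\[\frac{w_j}{\log N_j}\le\frac12\cdot\frac{w_{j-1}}{\log N_{j-1}}+301\kappa.\]
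At the end of the block that starts at $i$, this ratio is at most $4M_i2^{-N_i}+602\kappa\le603\kappa$. Thus the last program of a block can be evaluated directly in polynomial time.

\medskip\noindent{\bf The verifier and the algorithm.}
Let $x$ be an input at level $j$. If $j$ is last in its block, evaluate $\Pi_j$ directly. Otherwise, run the learner on $\Pi_j$ and $M_{j+1}$ with a list of \emph{allowed} tests:
\begin{itemize}
\item In Theorem \ref{main}, all tests of size at most $M_{j+1}^\tau$ are allowed. The prover sends a list of at most $N_{j+1}$ of them.
\item In Theorem \ref{lasvegas}, the allowed tests are $T_n$ and $T_n'$ for $n\in I_{j+1}$, and the algorithm uses all of them.
\end{itemize}
If the learner returns $\bot$, output $\bot$. Otherwise compute $s(x)$, run $B(x,s(x))$ independently $|x|$ times, and output $s(x)$ if some run accepts and $\bot$ if none does. Since $M_{j+1}\le|x|^{C\kappa}$, the running time is polynomial.

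Whatever the prover sends, the output is $s(x)$ or $\bot$ except with exponentially small probability. If $s(x)$ is not a solution, the final check rejects it except with probability $|x|2^{-|x|}$. This proves soundness on all inputs.

\medskip\noindent{\bf A good length in every block.}
Call level $j$ \emph{easy} if it is last in its block, or if each generator obtained from $\Pi_j$ and $M_{j+1}$ is broken by an allowed test. At an easy level, the honest prover sends one such test for each generator; in Theorem \ref{lasvegas} the algorithm already has them. So at an easy level we succeed on every $x$ for which $s(x)$ is certified.

Call level $j$ \emph{correct} if for some $n\in I_j$,
\[\Pr_{x\sim\mu_n}[x\in S\text{ and }s(x)\text{ is not certified}]\le n^{-c}.\]
By Lemma \ref{vote}, the first level of a block is correct. We claim that if level $j$ is not easy, then level $j+1$ is correct. The theorems follow from the claim, since the first easy level of each block is then correct.

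To prove the claim, take a generator $G$ that no allowed test breaks, and a length $n\in I_{j+1}$ to which it is assigned. Write $M=M_{j+1}$, and let $x=x_n(\omega)$ for uniform $\omega$.

Consider first the light inputs. By Lemma \ref{seed}, the probability that $x$ is light and $z_d(x)$ is not the $d$-bit prefix of $\omega$ is at most $1/M$. Together with Lemma \ref{tests} for $T_n$, this shows that light inputs contribute at most $5/M$ to the probability of failure.

Now consider the heavy inputs. In Theorem \ref{main}, the tests of Lemma \ref{vote} are allowed, so $s(x)$ is certified for \emph{every} heavy $x\in S$. In Theorem \ref{lasvegas}, the checker is deterministic, so $\vote(x,G)$ is certified as soon as one $y_z$ is. By Lemma \ref{tests} for $T'_n$, the probability that $x\in S$ and no $y_z$ is certified is at most $4/M$.

In both cases the total is at most $9/M\le n^{-c}$.
\end{proof}

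\begin{corollary}
Let $Q\in\BPP$ contain at least a $1/\poly(n)$ fraction of the strings of each length $n$. There is a polynomial-time pseudo-deterministic $\MA$ protocol which, on input $1^n$, outputs a canonical $n$-bit member of $Q$ for infinitely many $n$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $\mu_n$ concentrated on $1^n$.
\end{proof}

\section{All inputs, with short advice}

In this section, we remove the distribution. The idea is that a single hard input is enough to build the next generator, and that this input is much shorter than the inputs on which the generator is used.

\begin{theorem}\label{advice}
Let $R$ be in search-$\BPP$ and let $\varepsilon>0$. There is a polynomial-time $\MA$ verifier for $R$, taking at most $n^\varepsilon$ bits of advice that depend only on $n$, which is sound on all inputs and succeeds on all legal inputs of infinitely many lengths.
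\end{theorem}
\begin{proof}
Use the levels, blocks and allowed tests of Theorem \ref{main}, with $C\ge2/\varepsilon$ in addition. We consider only the lengths $N_j$. Within a block starting at level $i$, we define generators $G^{[j]}$ with output length $M_j$, beginning with $G^{[i]}=\id$.

Given $G^{[j]}$ and $x\in\bits^{N_j}$, let $\Pi_{j,x}$ be the program that has $x$ hard-wired and computes $\vote(x,G^{[j]})$. If $j$ is last in its block, stop. Otherwise, ask whether there is an $x$ such that one of the generators obtained from $\Pi_{j,x}$ and $M_{j+1}$ is broken by no allowed test. If there is none, stop. If there is one, record $x$ and the index of that generator, let $G^{[j+1]}$ be that generator, and continue. The bounds on sizes and widths from Section \ref{sec:main} hold for these programs as well.

Suppose we stop at level $j$. The advice for length $N_j$ is the record, which has at most $4N_{j-1}\le N_j^\varepsilon$ bits. On the remaining lengths, the advice tells the verifier to output $\bot$.

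On input $x$, the verifier constructs $\Pi_{j,x}$ from the advice. It evaluates this program directly if $j$ is last, and otherwise runs the learner on the prover's tests. It then checks the result with $B$ as before, and soundness follows as before.

Since we stopped at $j$, the evaluation can be carried out for every $x$: either $j$ is last, or the prover can break all the generators. Moreover, $G^{[j]}$ is either the identity or is broken by no allowed test. By Lemma \ref{vote}, the result is certified for every $x\in S$.
\end{proof}

\section{Removing the prover on inputs with high entropy}

In this section, we show that when no input is heavy, we need neither a prover nor a long iteration. The theorem applies in particular to the uniform distribution.

\begin{theorem}\label{scales}
Let $R$ be in search-$\BPP$, and let $c\ge1$ and $\varepsilon>0$. Let $\mu$ be polynomial-time computable, with $\mu_n(x)\le2^{-n^\varepsilon}$ for all $x$ and all large $n$. There is an integer $K$ such that, for every $K'>K$, some probabilistic polynomial-time algorithm for $R$ has the following property. For every large $n$, either $n$ is good, or every length in $[n^K,n^{K'}]$ is good.
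\end{theorem}

On the $\log\log n$ scale, a window of length $\log K'$ that starts at a bad length has all its bad lengths within the first $\log K$. So the bad lengths are covered by intervals of upper density at most $\log K/\log K'$, which can be made arbitrarily small.

We can now afford a longer seed, but we need generators that can be evaluated before they are broken. The following lemma, proved in the appendix, uses the notation of Section \ref{sec:gen}.

\begin{lemma}\label{nw}
There are generators $W_1,\dots,W_L$ with a common seed length $d=O(\lambda^2)$ and output length $M$, such that the following can be done in polynomial time, given circuits for $P_1,\dots,P_{j-1}$.
\begin{enumerate}
\item Evaluate $W_j$.
\item Given a test $T$, output $\bot$ or a circuit of size $\poly(M,|T|)$. Except with probability $2^{-M}$, any circuit output computes $P_j$, and the output is not $\bot$ if $T$ breaks $W_j$.
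\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{scales}]
For each $n$, let $M=n^\kappa$. Let $\Pi^{(n)}$ be the program that computes $\vote(x,\id)$ for all $x$ with $|x|\le n^{1/K}$, where $\id$ is the identity on strings of length $|x|^\kappa$. Its size is $n^{O(1/K)}$. Apply Lemmas \ref{ladder} and \ref{nw} to $\Pi^{(n)}$ and $M$. Put $\delta=n^{-c-2}$ and $b=\lceil(c+2)\log n\rceil$. Choose $K$ so large that $|\Pi^{(n)}|\le M$, $L\le n$ and $d+b\le n^\varepsilon/2$.

Let $\varphi_j=\Pr[T_n(z,W_j(z))=1]$. Call $n$ \emph{saturated} if $\varphi_j\ge2/M$ for all $j$. In that case $T_n$ breaks every $W_j$, so Lemma \ref{nw} lets us learn $P_1,\dots,P_L$ in turn and evaluate $\Pi^{(n)}$.

On an input $x$ of length $n$, the algorithm splits $z_{d+b}(x)$ into a seed $z$ and an integer $0\le\ell<2^b$. It sets the threshold $\theta=\delta(1+\ell/2^b)\ge2/M$, and proceeds as follows.
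\begin{enumerate}
\item For $j=1,\dots,L$, estimate $\varphi_j$ to within $\delta/2^{b+1}$, with exponentially small error probability. If the estimate is below $\theta$, output $A(x;W_j(z))$ and halt. Otherwise, learn $P_j$ using $T_n$, and output $\bot$ if this fails.
\item If the loop ends, try for each $n'\in[n^K,n^{K'}]$ to learn the polynomials of $\Pi^{(n')}$ using $T_{n'}$. If some attempt succeeds, use it to output $\vote(x,\id)$. Otherwise output $\bot$.
\end{enumerate}

Let $x=x_n(\omega)$ for uniform $\omega$. We exclude three events.
\begin{itemize}
\item The string $z_{d+b}(x)$ is not a prefix of $\omega$. By Lemma \ref{seed}, this has probability at most $2^{-n^\varepsilon/2}$. In the other two events, we may therefore read $z$ and $\ell$ from $\omega$.
\item The threshold is within $\delta/2^{b+1}$ of some $\varphi_j$. This has probability at most $2L/2^b\le2n^{-c-1}$.
\item The input is legal, and $A(x;W_j(z))$ is not certified for some $j$ with $\varphi_j<2\delta$. By Lemma \ref{tests}, this has probability at most $4\delta L\le4n^{-c-1}$.
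\end{itemize}
Together they have probability at most $n^{-c}$.

Fix a legal $x$ outside these events. With overwhelming probability, every comparison with $\theta$ is correct. Every required learning step in the loop then succeeds, because $\varphi_j>\theta$ implies that $T_n$ breaks $W_j$. If some $\varphi_j$ is below $\theta$, the algorithm halts at the first such $j$ and outputs a certified string that is determined by $x$. If none is, then $n$ is saturated and the algorithm reaches its second phase. There it outputs the certified string $\vote(x,\id)$, provided that some $n'\in[n^K,n^{K'}]$ is saturated.

So every unsaturated length is good. If $n$ is not good, then no length in $[n^K,n^{K'}]$ is saturated, and all of these lengths are good.
\end{proof}

\section{Discussion and Open Problems}

\paragraph{All inputs without advice:} The advice in Theorem \ref{advice} names inputs whose programs are hard to learn. The prover could send such inputs, but different choices would lead to different outputs. Is there a verifiable way to choose them canonically?

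\paragraph{Samplable distributions:} We use computability of $\mu$ to index the heavy inputs, and to sample an input given the seed it supplies. We do not know how to do either for a general samplable distribution.

\paragraph{The role of the prover:} In Theorem \ref{main}, the prover is used only for heavy inputs with a randomized checker. Can a canonical member of a dense set in $\BPP$ be found in polynomial time, infinitely often, with no prover?

\paragraph{Hierarchy theorems:} By \cite{LOS}, a polynomial-time algorithm for estimating acceptance probabilities gives a hierarchy theorem for probabilistic time if it is pseudo-deterministic on \emph{every} input, even if it is correct only infinitely often and on average. Our algorithms may lack a canonical output on the inputs where they fail, so no hierarchy theorem follows from them.

\appendix
\section{Alternate generator with a longer seed}

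In this appendix, we prove Lemma \ref{nw} using the generator of Nisan and Wigderson \cite{NW}, as in \cite{IW,TV}.

We need the local list decoder of \cite{STV}. There is a constant $c_0$ such that the following holds for $\xi\ge c_0\sqrt{\Delta/q}$. Given oracle access to a function that agrees with a polynomial $P:\F^{2m}\to\F$ of degree at most $\Delta$ on a $\xi$ fraction of the points, the decoder runs in time $\poly(m,\Delta,\log q,1/\xi)$ and outputs a list of probabilistic oracle circuits. With probability at least $1/2$, one of them computes $P$ at every point with bounded error.

\begin{proof}[Proof of Lemma \ref{nw}]
Take sets $S_1,\dots,S_M$ of size $\lambda$ in a universe of size $O(\lambda^2)$, with pairwise intersections of size at most $\log M$. They can be constructed in polynomial time \cite{NW}. For $z$ indexed by the universe and $\eta\in\bits^{\log q}$, define
\[W_j(z,\eta)=\big(\ip{\eta}{P_j(z|_{S_i})}\big)_{i=1}^M.\]
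The given circuits provide oracle access to $P_j$ by Lemma \ref{ladder}. This proves the first part.

Suppose $T$ breaks $W_j$. Lemma \ref{predict} gives a predictor for some bit $i$ with advantage $2\gamma$. Fix the bits of $z$ outside $S_i$ at random. With probability at least $2\gamma$, the advantage remains at least $\gamma$. Each $P_j(z|_{S_k})$ with $k<i$ now depends on at most $\log M$ bits of $v=z|_{S_i}$, so we can tabulate it using the oracle.

The second part of Lemma \ref{predict} then gives a circuit that maps $v$ to a list of at most $1/\gamma^2$ elements, containing $P_j(v)$ for a $\gamma$ fraction of the $v$. Some fixed position in the list is therefore correct for a $\gamma^3$ fraction of the $v$, and $\gamma^3\ge c_0\sqrt{\Delta/q}$. Apply the decoder to every position. Amplify the resulting circuits, and fix their coins at random.

With probability $\Omega(\gamma)$, one of these circuits computes $P_j$ everywhere. Repeat the whole procedure $O(M/\gamma)$ times, and pass all the candidates to Lemma \ref{check}. That lemma also gives correctness when $T$ does not break $W_j$.
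\end{proof}

\end{document}
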